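\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n_-}
\newcommand{\np}{\mathfrak n_+}
\newcommand{\ep}{\varepsilon}
\newcommand{\vv}{\mathbf v}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\asym}{ASym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\str}{String}
\DeclareMathOperator{\ad}{ad}

\title[PBW coefficients via the adjoint action]{Poincar\'e-Birkhoff-Witt
coefficients of the canonical elliptic form via the adjoint action}
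\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Felder, Rim\'anyi and Varchenko
that expands the canonical elliptic differential form in a
Poincar\'e-Birkhoff-Witt basis for the Lie algebras of types $A,B,C,D$.
We obtain the coefficient of a root vector by letting the canonical
element act on one element of the Cartan subalgebra. The proof needs no
residue recursion and no verification of Serre relations.
\end{abstract}

\maketitle

\section{Introduction}

Fix a complex simple Lie algebra $\g=\n\oplus\h\oplus\np$ and a tensor
product $V$ of highest weight modules over it. The elliptic
Knizhnik-Zamolodchikov equations with values in $V$ are solved by integrals
\[\int_\gamma \Phi\cdot\Omega^V\]
of a scalar function $\Phi$ against a $V$-valued differential form
$\Omega^V$ (\cite{fv}, cf.~\cite{sv}). Evaluated at critical points of
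$\Phi$, this form also produces Bethe eigenfunctions \cite{fv}.

All the forms $\Omega^V$ are built from the $U(\n)$-valued canonical
elliptic forms $\Theta^{\g}_k$, $k\in\N^r$. These arise in two steps,
\[\Omega_k\ \longmapsto\ \Omega_k^{\g}\ \longmapsto\ \Theta_k^{\g},\]
from the canonical element $\Omega_k$ of a duality between a space $\A(k)$
of trees and a space of words. First words are mapped to $U(\n)$, and then
trees are mapped to products of theta quotients. The main result of Felder,
Rim\'anyi and Varchenko \cite[Th.~3.3 and 4.2]{frv} is the
Poincar\'e-Birkhoff-Witt (PBW) expansion
\begin{equation}\label{main}
\Omega^{\g}_k=\sum_p
\frac{\eta_{\beta_1}^{*p_1}*\cdots*\eta_{\beta_m}^{*p_m}}{p_1!\cdots p_m!}
\otimes F_{\beta_1}^{p_1}\cdots F_{\beta_m}^{p_m},
\end{equation}
together with a list of the elements $\eta_\beta$ in types $A,B,C,D$. The
rational version is due to Rim\'anyi, Stevens and Varchenko \cite{rsv}; in
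type $A$ it recovers the form of Matsuo \cite{matsuo}. Quantum analogues of
the $\eta_\beta$ were computed by Leclerc \cite[Sect.~8]{lec} with the
Lyndon word theory of \cite{lr}, and they are characters of cuspidal
modules of Khovanov-Lauda-Rouquier algebras \cite{kr}.

The substantial part of the theorem is the list. The proof in \cite{frv}
derives a recursion for the residues of $\eta_\beta$ by reordering products
in $U(\n)$. It then checks that each proposed answer satisfies the
recursion and annihilates the ideal of Serre relations. We replace these
three steps by one observation. In the adjoint representation, a suitable
$h\in\h$ is killed by all PBW monomials of degree $\beta$ except $F_\beta$.
Applying $\Omega^{\g}_\beta$ to $h$ therefore gives
$\eta_\beta\otimes F_\beta$ as a sum over chains of roots ending at
$\beta$. There are at most two chains, except for the long roots of type
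$C$, where the Leibniz rule evaluates the sum.

The action on $h$ is a weighted form of the classical Dynkin bracketing
map, see \cite{mp,lakos}; the adjoint action on $\h$ is also combined with
shuffle algebras in \cite{bkk}. From Lie theory we use only the PBW
theorem, the description of the classical root systems and of $sp_{2r}$,
and the equality $[\g_\gamma,\g_\delta]=\g_{\gamma+\delta}$ for roots
$\gamma,\delta,\gamma+\delta$ \cite{hum}.

In Section 2 we prove the properties of $\A(k)$ that we need, by counting
orderings of trees. Section 3 gives the standard deduction of
(\ref{main}) from them. The new argument is in Section 4, and in Section 5
we pass to elliptic forms. Some signs and one factor of $2$ in the list
printed in the arXiv version of \cite{frv} need correction. We prove the
corrected list, and compare the two entry by entry in the Appendix.

\section{Trees and words. The canonical element.}

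\subsection{Trees.}
For $k\in\N^r$ put $n=\sum k_i$ and
$\T(k)=\{t^{(i)}_j: 1\le i\le r,\ 1\le j\le k_i\}$. We order this set
lexicographically in $(i,j)$, and call $i$ the {\em color} of $t^{(i)}_j$.
A {\em tree} will have vertex set $\T(k)\cup\{z\}$, root $z$, and edges
numbered $1,\ldots,n$. Let $\B(k)$ be the complex span of the trees modulo
the following relations.
\begin{description}
\item[R1] Permuting the numbers of the edges multiplies a tree by the sign
of the permutation.
\item[R2] $(ut,ts)+(ts,su)+(su,ut)=0$. Here $s,t,u$ are vertices, and the
terms stand for three trees that differ only in the edges with two given
numbers, these edges being as displayed.
\end{description}
This is Arnold's presentation \cite{arnold} of the top cohomology of the
complement of the discriminantal arrangement. The group
$G_k=\prod\Sigma_{k_i}$ permutes vertices of equal color. The space
$\A(k)\subset\B(k)$ is the image of
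$\asym=\sum_{\pi\in G_k}\sgn(\pi)\pi$.

The {\em head} of an edge is its end farther from $z$. The heads of the
edges $1,\ldots,n$ of $T$ form a permutation of $\T(k)$; let $\ep(T)$ be
its sign. By R1 the element $\overline T=\ep(T)T$ is independent of the
numbering of the edges. Since $\ep(\pi T)=\sgn(\pi)\ep(T)$, the element
\[S(T)=\asym\overline T=\sum_{\pi\in G_k}\overline{\pi T}\ \in\A(k)\]
depends only on $T$ as a colored rooted tree.

As R2 is cyclically symmetric, we may assume in it that $u$ is the nearest
of the three vertices to $z$. The displayed pairs of edges then have heads
$(t,s)$, $(t,s)$, $(s,t)$. Thus R2 says that
\begin{equation}\label{move}
\overline T=\overline{T'}+\overline{T''}
\end{equation}
whenever $s$ and $t$ have the same parent in $T$. Here $T'$ is obtained
from $T$ by making $t$ the parent of $s$, and $T''$ by making $s$ the
parent of $t$.

\subsection{Orderings.}
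An ordering $\vv=(v_1,\ldots,v_n)$ of $\T(k)$ is {\em compatible} with $T$
if every vertex precedes its children. Let $\str(\vv)$ be the path
$z,v_1,\ldots,v_n$, with its edges numbered consecutively from $z$. For
rational functions the expansion below is well known, cf.~\cite{greene,bf}.

\begin{lemma}\label{strings}
The elements $\overline{\str(\vv)}$ form a basis of $\B(k)$. Moreover,
$\overline T$ is the sum of $\overline{\str(\vv)}$ over all $\vv$
compatible with $T$.
\end{lemma}

\begin{proof}
In (\ref{move}) the sum of the distances of the vertices from $z$ is larger
for $T'$ and $T''$ than for $T$. Repeated use of (\ref{move}) therefore
shows that the strings span $\B(k)$. The orderings compatible with $T'$,
resp.\ $T''$, are those compatible with $T$ in which $t$ precedes,
resp.\ follows, $s$. So there is a well-defined linear map sending
$\overline T$ to the formal sum of its compatible orderings. It sends
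$\overline{\str(\vv)}$ to $\vv$, and both claims follow.
\end{proof}

A word $I=(i_1,\ldots,i_n)$ has {\em degree} $k$ if each letter $i$ occurs
in it $k_i$ times. The word of an ordering $\vv$ is the sequence of colors
of $v_n,\ldots,v_1$. Put $S_I=S(\str(\vv))$ for any $\vv$ with word $I$.
Note that {\em a string is read from its leaf towards $z$}. Words
correspond to $G_k$-orbits of orderings, so by Lemma \ref{strings} the
$S_I$ form a basis of $\A(k)$, and
\begin{equation}\label{count}
S(T)=\sum_I N_I(T)\,S_I,
\end{equation}
where $N_I(T)$ counts the orderings with word $I$ compatible with $T$.

\subsection{The canonical element.}
Let $U_r=\bigoplus_k U[k]$ be the free associative algebra on
$\tilde f_1,\ldots,\tilde f_r$, and write
$\tilde f_I=\tilde f_{i_1}\cdots\tilde f_{i_n}$. The pairing of $U[k]$ with
$\A(k)$ in \cite{frv}, which comes from \cite{sv}, is
\[\langle\tilde f_I,x\rangle=\ep(\str(\vv))\,\res_{v_n}\cdots\res_{v_1}x,\]
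where $\vv$ has word $I$. The operation $\res_v$ contracts the edge $zv$,
with a factor $(-1)^{a-1}$ if it is the $a$-th of the remaining edges, and
gives $0$ if there is no such edge. The iterated residue is $1$ on
$\str(\vv)$ and $0$ on all other strings. Hence $\{\tilde f_I\}$ and
$\{S_I\}$ are dual bases, and the canonical element of the pairing is
\[\Omega_k=\sum_I S_I\otimes\tilde f_I\ \in\A(k)\otimes U[k].\]

\subsection{The star-product.}
Let $T_1$ and $T_2$ be trees of degrees $k$ and $l$. Gluing their roots,
and shifting the lower indices in $T_2$, gives a tree $T_1\vee T_2$ of
degree $k+l$. In our notation the star-product of \cite{frv} is
$\overline{T_1}*\overline{T_2}=S(T_1\vee T_2)/(|G_k||G_l|)$. On
$\bigoplus_k\A(k)$ it is therefore given by
\begin{equation}\label{star}
S(T_1)*S(T_2)=S(T_1\vee T_2).
\end{equation}
Let $\Delta$ be the coproduct of $U_r$ with
$\Delta\tilde f_i=\tilde f_i\otimes1+1\otimes\tilde f_i$.

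\begin{proposition}\label{dual}
The product dual to $\Delta$ satisfies (\ref{star}). In particular the
star-product is well defined, associative and commutative.
\end{proposition}

\begin{proof}
We have $\Delta\tilde f_I=\sum\tilde f_{I'}\otimes\tilde f_{I''}$, summed
over all ways of splitting $I$ into two complementary subwords. An ordering
is compatible with $T_1\vee T_2$ exactly when its restrictions are
compatible with $T_1$ and $T_2$. Thus
$N_I(T_1\vee T_2)=\sum N_{I'}(T_1)N_{I''}(T_2)$, which by (\ref{count}) is
the claim.
\end{proof}

\section{The product formula}

Let $\alpha_1,\ldots,\alpha_r$ be the simple roots of $\g$, and
$f_1,\ldots,f_r$ the Chevalley generators of $\n$. We identify $k$ with
$\sum k_i\alpha_i$. Choose a linear order $\beta_1<\cdots<\beta_m$ of the
positive roots and nonzero vectors $F_\beta\in\g_{-\beta}$. The monomials
$F^p=F_{\beta_1}^{p_1}\cdots F_{\beta_m}^{p_m}$ form a basis of $U(\n)$.
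Define $q:U_r\to U(\n)$ by $\tilde f_i\mapsto f_i$, and put
$f_I=q(\tilde f_I)$. The element $\Omega^{\g}_k=(1\otimes q)\Omega_k$ has
two expansions,
\begin{equation}\label{two}
\Omega_k^{\g}=\sum_I S_I\otimes f_I=\sum_p T_p\otimes F^p,
\end{equation}
over the words and over the PBW monomials of degree $k$. The second one
defines $T_p\in\A(k)$. Let $\eta_\beta$ be the coefficient of $F_\beta$ in
$\Omega^{\g}_\beta$.

\begin{theorem}\label{product}
For every $\g$ and all choices as above, with $p!=\prod p_l!$,
\[T_p=\frac1{p!}\,\eta_{\beta_1}^{*p_1}*\cdots*\eta_{\beta_m}^{*p_m}.\]
The $\eta_\beta$ are the only elements with this property.
\end{theorem}

\begin{proof}
We use the classical argument, as do \cite{rsv,frv};
cf.~\cite[Ch.~5]{reu}. The map $q$ commutes with coproducts and the
$F_\beta$ are primitive. The binomial theorem gives
\[\Delta\frac{F^p}{p!}=\sum_{p'+p''=p}\frac{F^{p'}}{p'!}\otimes
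\frac{F^{p''}}{p''!}.\]
By (\ref{two}), $\langle x,p!\,T_p\rangle$ is the coefficient of $F^p/p!$
in $q(x)$. So Proposition~\ref{dual} yields
$(p'!\,T_{p'})*(p''!\,T_{p''})=(p'+p'')!\,T_{p'+p''}$, and the formula
follows by induction on $\sum p_l$. The case $\sum p_l=1$ gives uniqueness.
\end{proof}

\section{Reading off the $\eta_\beta$'s}

\subsection{The adjoint action.}
Write $[f_I]=[\ldots[[f_{i_1},f_{i_2}],f_{i_3}],\ldots,f_{i_n}]$. A
positive root {\em contains} $\alpha_a$ if its $\alpha_a$-coefficient is
nonzero. A {\em decomposition} of $\beta$ is an expression of $\beta$ as a
sum of two or more positive roots, not necessarily distinct.

\begin{lemma}\label{key}
Let $\beta$ be a positive root with $\alpha_a$-coefficient $1$. In the sums
below $I$ has degree $\beta$.
\begin{enumerate}
\item[(i)] If the smallest summand of a decomposition of $\beta$ never
contains $\alpha_a$, then
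\[\eta_\beta\otimes F_\beta=\sum_{I:\ i_1=a}S_I\otimes[f_I].\]
\item[(ii)] If the largest summand never contains $\alpha_a$, then
\[\eta_\beta\otimes F_\beta=\sum_{I:\ i_n=a}S_I\otimes
(\ad f_{i_1})\cdots(\ad f_{i_{n-1}})f_a.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take $h\in\h$ with $\alpha_b(h)=-\delta_{ab}$ for all $b$. Then
$[h,F_\gamma]$ is $F_\gamma$ times the $\alpha_a$-coefficient of $\gamma$.
The rule $y\cdot x=[y,x]$, for $y\in\g$ and $x\in\n$, makes $\g$ a right
$U(\n)$-module. Apply both sums in (\ref{two}), with $k=\beta$, to $h$. In
the first, $h\cdot f_I$ is $[f_I]$ if $i_1=a$ and $0$ otherwise. In the
second, $h\cdot F_\beta=F_\beta$, and in every other monomial the leftmost
factor kills $h$. This proves (i). For (ii) apply (\ref{two}) to $-h$ by
the left adjoint action, where the rightmost factor acts first.
\end{proof}

\subsection{The classical Lie algebras.}
Let $e_1,\ldots,e_r$ be orthonormal, and let $1\le i<j\le r$ whenever both
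indices appear. We divide the positive roots into {\em rows} and prescribe
the order of the rows. Inside a row the order is arbitrary, except for one
condition in type $C$. The orders of \cite{frv} are special cases. A run of
consecutive letters in a word may be empty; for instance $(j,\ldots,3,1)$
means $(1)$ if $j=2$.

\begin{theorem}\label{list}
With the following choices the $F_\beta$ are nonzero, and the
$\eta_\beta$ are as stated.
\end{theorem}

\begin{description}
\item[A$_{r-1}$] Here $\alpha_i=e_i-e_{i+1}$. Row $i$ consists of the roots
$e_i-e_j$, and rows with smaller index come first. We have
$F_{e_i-e_j}=[f_I]$ and $\eta_{e_i-e_j}=S_I$ for $I=(j-1,\ldots,i)$.

\item[B$_r$] Here $\alpha_i=e_i-e_{i+1}$ for $i<r$, and $\alpha_r=e_r$. Row
$i$ consists of $e_i$ and the $e_i\pm e_j$, and rows with larger index come
first. We have $F_\beta=[f_I]$ and $\eta_\beta=S_I$ for
\[\begin{array}{c|ccc}
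\beta& e_i-e_j& e_i& e_i+e_j\\ \hline
I&(i,\ldots,j-1)&(i,\ldots,r)&(i,\ldots,r,r,\ldots,j).
\end{array}\]

\item[C$_r$] Here $\alpha_i=e_i-e_{i+1}$ for $i<r$, and $\alpha_r=2e_r$.
Row $i$ consists of $2e_i$ and the $e_i\pm e_j$. Rows with larger index
come first, and every $e_i+e_j$ precedes every $e_i-e_{j'}$. We have
$F_\beta=[f_I]$ and $\eta_\beta=S_I$ for
\[\begin{array}{c|ccc}
\beta& e_i-e_j& e_i+e_j&2e_r\\ \hline
I&(i,\ldots,j-1)&(i,\ldots,r,r-1,\ldots,j)&(r).
\end{array}\]
For $i<r$ we have
$F_{2e_i}=\frac12(-1)^{r-i}[f_{(i,\ldots,r,r-1,\ldots,i)}]$ and
$\eta_{2e_i}=S(Y_i)$, where
\[Y_i\ =\ z-t^{(r)}_1
\begin{array}{l}
\diagup\ \raisebox{6pt}{$t_1^{(r-1)}-\cdots-t_1^{(i)}$}\\
\diagdown\ \raisebox{-6pt}{$t_2^{(r-1)}-\cdots-t_2^{(i)}$.}
\end{array}\]

\item[D$_r$] Here $\alpha_1=e_1+e_2$, and $\alpha_j=e_j-e_{j-1}$ for $j>1$.
Row $j$ consists of the roots $e_j\pm e_i$, and rows with smaller index
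come first. We have $F_\beta=[f_I]$ for
\[\begin{array}{c|ccc}
\beta& e_j-e_i& e_j+e_1& e_j+e_i\ \ (i>1)\\ \hline
I&(j,\ldots,i+1)&(j,\ldots,3,1)&(j,\ldots,3,2,1,3,\ldots,i).
\end{array}\]
In the first two cases $\eta_\beta=S_I$. In the third
$\eta_\beta=S_I+S_{I^\circ}$, where $I^\circ$ is $I$ with the letters $1$
and $2$ interchanged.
\end{description}

\begin{proof}
For simple roots the claim is immediate from (\ref{two}). Let $\beta$ be a
non-simple root other than $2e_i$, and let $a$ be the first letter of its
word. The $\alpha_a$-coefficient of $\beta$ is $1$.

The hypothesis of Lemma \ref{key}(i) holds. Indeed, in type $A$ a
decomposition cuts $\{i,\ldots,j-1\}$ into intervals, and the first
interval does not contain $a=j-1$. In the other types, exactly one summand
contains $\alpha_a$. It lies in row $a$, and all the other summands lie in
earlier rows.

It remains to find the words $I$ of degree $\beta$ with $i_1=a$ and
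$[f_I]\ne0$. The commutator is nonzero if and only if all partial sums
$\alpha_{i_1}+\cdots+\alpha_{i_s}$ are roots. These sums contain
$\alpha_a$, and contain only simple roots that occur in $\beta$. Hence they
belong to the following sequence, whose $s$-th entry has height $s$:
\[\begin{array}{ll}
A:& e_{j-1}-e_j,\ \ldots,\ e_1-e_j;\\
B:& e_i-e_{i+1},\ \ldots,\ e_i-e_r,\ e_i,\ e_i+e_r,\ \ldots,\ e_i+e_{i+1};\\
C:& e_i-e_{i+1},\ \ldots,\ e_i-e_r,\ e_i+e_r,\ \ldots,\ e_i+e_{i+1},\ 2e_i;\\
D:& e_j-e_{j-1},\ \ldots,\ e_j-e_2,\ e_j\pm e_1,\ e_j+e_2,\ \ldots,\
e_j+e_{j-1}.
\end{array}\]
Each height offers one root, apart from the pair $e_j\pm e_1$. So $I$ is
the word in the theorem, with one exception: for $\beta=e_j+e_i$, $i>1$, in
type $D$ there are two words, $I$ and $I^\circ$. Since $[f_1,f_2]=0$ there,
we have $[f_{I^\circ}]=[f_I]$. Lemma \ref{key}(i) now gives the stated
$\eta_\beta$.

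Finally let $\beta=2e_i=2\alpha_i+\cdots+2\alpha_{r-1}+\alpha_r$ in type
$C$, with $i<r$. A decomposition has exactly two summands in row $i$, and
the rest in earlier rows. At most one of the two contains $\alpha_r$. By
the condition on the order, the largest summand thus has the form
$e_i-e_j$. So Lemma \ref{key}(ii) applies with $a=r$.

The subalgebra $\n\subset sp_{2r}$ is the semidirect product of the
strictly triangular $r\times r$ matrices with the symmetric ones. View the
former as the vector fields spanned by $x_l\partial_{l'}$, $l<l'$, and the
latter as the quadratic forms in $x_1,\ldots,x_r$ on which they act. We may
take $f_b=x_b\partial_{b+1}$ for $b<r$ and $f_r=x_r^2$. Then
$[f_{(i,\ldots,r)}]=[x_i\partial_r,x_r^2]=2x_ix_r$, and
$[x_ix_{b+1},f_b]=-x_ix_b$ for $i\le b<r$. Hence $F_{2e_i}=x_i^2$.

Expand $(\ad f_{i_1})\cdots(\ad f_{i_{n-1}})(x_r\cdot x_r)$ by the Leibniz
rule. The terms correspond to the splittings of $(i_1,\ldots,i_{n-1})$ into
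two subwords, one acting on each factor. A subword sends $x_r$ to $x_l$ if
it equals $(l,\ldots,r-1)$, and to $0$ if it is not of this form. As $I$
has degree $2e_i$, a term survives exactly when both subwords are
$(i,\ldots,r-1)$, and it then equals $x_i^2$. The number of such splittings
is $N_I(Y_i)$. By Lemma \ref{key}(ii) and (\ref{count}) we get
$\eta_{2e_i}=\sum_I N_I(Y_i)S_I=S(Y_i)$.
\end{proof}

\begin{example}\label{c2}
In type $C_2$ take the order $2e_2<e_1+e_2<2e_1<e_1-e_2$. The root vectors
are $f_2$, $[f_1,f_2]$, $F_{2e_1}=\frac12[f_1,[f_1,f_2]]$ and $f_1$. Direct
reordering gives
\begin{align*}
\Omega^{\g}_{(1,1)}&=(S_{12}+S_{21})\otimes f_2f_1+S_{12}\otimes[f_1,f_2],\\
\Omega^{\g}_{(2,1)}&=(S_{112}+S_{121}+S_{211})\otimes f_2f_1^2\\
&\qquad+(2S_{112}+S_{121})\otimes[f_1,f_2]f_1+2S_{112}\otimes F_{2e_1}.
\end{align*}
The last three coefficients are $\frac12S_2*S_1*S_1$, $S_{12}*S_1$ and
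$S(Y_1)$, as Theorems \ref{product} and \ref{list} predict.
\end{example}

\section{The canonical elliptic form}

\subsection{Theta functions.}
Fix $\tau$ in the upper half-plane. The first Jacobi theta function
$\theta$ is odd and entire, its zeros are simple and form the lattice
$\Z+\Z\tau$, and $\theta(x+1)=-\theta(x)$,
$\theta(x+\tau)=-e^{-\pi i\tau-2\pi ix}\theta(x)$. Thus for $w$ outside the
lattice
\[\sigma_w(x)=\frac{\theta(w-x)\,\theta'(0)}{\theta(w)\,\theta(x)}\]
has multipliers $1$ and $e^{2\pi iw}$ under the shifts by $1$ and $\tau$.
Its poles are simple and lie on the lattice, and its residue at $0$ is $1$.
We recall the classical identity
\begin{multline}\label{fay}
\sigma_{w}(t-u)\,\sigma_{w'}(s-u)\\
=\sigma_{w+w'}(t-u)\,\sigma_{w'}(s-t)+\sigma_{w+w'}(s-u)\,\sigma_{w}(t-s)
\end{multline}
with its usual proof, which is also the one in \cite{frv}. For generic
values of the other variables, the difference of the two sides has
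multipliers $1$ and $e^{2\pi iw}$ in $t$. Its residues at $t=u$ and $t=s$
vanish, so it is entire. Its Fourier coefficients satisfy
$c_l(e^{2\pi il\tau}-e^{2\pi iw})=0$, so it is zero.

\subsection{The expansion of $\Theta^{\g}_k$.}
Let $\lambda\in\h$ be generic, and give each vertex of color $i$ the weight
$\alpha_i(\lambda)$. For a vertex $v\ne z$ of a tree let $v^-$ be its
parent, and let $L(v)$ be the total weight of $v$ and its descendants. If
the edges of $T$ have heads $v_1,\ldots,v_n$, the theta representation of
\cite{frv} is
\[\phi(T)=\bigwedge_{a=1}^n\sigma_{L(v_a)}(v_a-v_a^-)\,d(v_a-v_a^-).\]
The change of variables from the $v-z$ to the $v-v^-$ is unitriangular, so
\[\phi(\overline T)=\sigma_T\,dV_k,\qquad
\sigma_T=\prod_{v\in\T(k)}\sigma_{L(v)}(v-v^-),\qquad
dV_k=\bigwedge_{v\in\T(k)}d(v-z).\]
In (\ref{move}) only the factors of $s$ and $t$ change, and for them the
relation is (\ref{fay}). Hence $\phi$ is well defined, and
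$\phi(S(T))=\sym(\sigma_T)\,dV_k$, where $\sym=\sum_{\pi\in G_k}\pi$. By
definition $\Theta^{\g}_k=(\phi\otimes1)\Omega^{\g}_k$. Theorems
\ref{product} and \ref{list}, together with (\ref{star}), give the
following.

\begin{corollary}
For $\g$ of type $A,B,C,D$ and the choices of Theorem \ref{list},
\[\Theta^{\g}_k=\sum_p\frac1{p!}\sum_T\sym(\sigma_T)\,dV_k\otimes F^p.\]
Here $F^p$ runs over the PBW monomials of degree $k$, and $T$ is obtained
by gluing at $z$, for each factor $F_\beta$ of $F^p$, a copy of the tree
listed for $\beta$. In types $A,B,C$ there is one such $T$. In type $D$ the
inner sum runs over the choices of one of the two strings for each factor
$F_{e_j+e_i}$ with $i>1$. \qed
\end{corollary}

\section{Appendix: Notes on normalizations}

The list in \cite[Th.~4.2]{frv} has the same colored trees as Theorem
\ref{list}. It uses root vectors $c_\beta F_\beta$, and writes $\asym T$
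for a particular numbering of the vertices and edges of each tree $T$. The
coefficient of $c_\beta F_\beta$ is $\eta_\beta/c_\beta$, and
$S(T)=\ep(T)\asym T$. So Theorem \ref{list} gives the list of \cite{frv},
for the root vectors chosen there, with each term $\asym T$ multiplied by
$\ep(T)/c_\beta$. With $d=j-i$ the constants are as follows.
\[\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
\text{type}&\beta&c_\beta&\ep(T)\\ \hline
A& e_i-e_j&1&1\\
B,C& e_i-e_j&(-1)^{d-1}&(-1)^{\binom d2}\\
B& e_i&(-1)^{r-i}&(-1)^{\binom{r-i+1}2}\\
B& e_i+e_j&(-1)^{\binom{d+1}2+r-j+1}&(-1)^{\binom d2+r-j+1}\\
C& e_i+e_j&(-1)^{r-j}&(-1)^{\binom{d+1}2}\\
C& 2e_i\ (i<r)&1&1\\
C& 2e_r&1/2&1\\
D& e_j-e_i,\ e_j+e_1&1&1\\
D& e_j+e_i\ (i>1)&1&(-1)^{i-1},\ (-1)^i
\end{array}\]
The last entry refers to the two strings in their printed order. The signs
$\ep(T)$ are counts of inversions. The $c_\beta$ are read from the
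definitions, using
$[f_{(l,\ldots,i)}]=(-1)^{l-i}[f_{(i,\ldots,l)}]$ for $i\le l$ in types
$B$ and $C$. This holds because $f_b$ and $f_{b'}$ commute there when
$|b-b'|>1$.

The factors $\ep(T)/c_\beta$ cannot be omitted. By Example \ref{c2}, the
coefficient of $[f_1,f_2]$ in type $C_2$ is
$S_{12}=-\str(t^{(2)}_1,t^{(1)}_1)$, while the printed list has this string
with a plus sign. In type $A$ no correction is needed.

\end{document}
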